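\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{remarks}[subsubsection]{Remarks}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
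\newcommand{\fo}{\mathfrak o}

\begin{document}

\title[The Kuznetsov transfer for $\SL_2$ by averaging]{From the Kuznetsov formula to the stable trace formula of $\SL_2$ by averaging over a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis proved that a single Fourier transform compares the local test measures of the Kuznetsov formula and of the stable trace formula of $\SL_2$. It matches the two spaces, transfers characters, and satisfies the fundamental lemma for the Hecke algebra. Earlier proofs go through Rankin--Selberg theory or the theta correspondence.

We give a short direct proof of the whole theorem, over every local field. The inverse transfer of a test measure is the average of the Kloosterman integrals of its conjugates under the diagonal torus of $\PGL_2$, and the stable character is the same average of Bessel distributions. Each part of the theorem follows by evaluating these averages on a suitable measure.
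\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The comparison}

Let $F$ be a local field and $G=\SL_2(F)$. The group $G$, viewed as a $G\times G$-space, has the same dual group as its Whittaker model. The relative form of the ``beyond endoscopy'' program therefore predicts a comparison between the stable trace formula of $G$ and its Kuznetsov formula. For holomorphic forms, a global comparison was carried out in Rudnick's thesis \cite{Rudnick}. Related Fourier transforms in the trace variable appear in \cite{SY,Altug}.

The local comparison is the main theorem of Sakellaridis' paper \cite[Theorem 4.2.1]{Sa1}. It concerns an explicit operator $\cT$ between measures on the affine line, and has four parts: existence of the transfer, an identity of characters, bijectivity on an enlarged space of test measures, and the fundamental lemma for the Hecke algebra. We restate it as Theorem \ref{main} and prove all four parts, with $F$ Archimedean or not, and of any characteristic.

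In the original proof, the three geometric parts come from the sequel \cite{Sa2}. There one isolates a ``symmetric square'' subspace in a space of measures attached to the Rankin--Selberg variety, unfolds it to the Whittaker model, and takes coinvariants. The character identity is then deduced in \cite{Sa1} by a series of interchanges of regularized integrals. The extension to varieties of rank one in \cite{Sa3} builds on this case.

A second route, due to Gan and Wan \cite{GW}, regards $G$ as a quadric. They define a transfer by means of the Weil representation, obtain the character identity from its spectral decomposition, and then identify their transfer with $\cT$. Their paper gives the details for non-Archimedean fields. Li \cite{Li} proves the fundamental lemma by the same method, in characteristic zero and odd residue characteristic, using Rallis' comparison of Hecke actions. The papers \cite{Sa3,GW,Li} treat many more spaces than we do.

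\subsection{Overview}

For a Schwartz measure $\varphi$ on $G$, let $\tr_!\varphi$ and $p_!\varphi$ be the test measures that it defines for the stable trace formula and for the Kuznetsov formula. Let $\varphi^s$ be its conjugate by $\diag(s,1)$. The proof rests on the two formulas
\[
\cT^{-1}(\tr_!\varphi)=\int_{F^\times}p_!(\varphi^s)\,d^\times s,
\qquad
\Theta_\Pi(\tr_!\varphi)=\int_{F^\times}J_\Pi\bigl(p_!(\varphi^s)\bigr)\,d^\times s,
\]
where $\Theta_\Pi$ is a stable character and $J_\Pi$ is the corresponding Bessel distribution. The first is a change of variable, and the second is Fourier inversion on $F$. We use them three times.
\begin{itemize}
\item One can choose $\varphi$ so that every $p_!(\varphi^s)$ is a multiple of a prescribed test measure. This gives the transfer and the character identity together.
\item For any $\varphi$, the first average is again a Kloosterman integral on each compact set. This gives bijectivity.
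\item For spherical $\varphi$, conjugation by $\diag(s,1)$ can be replaced by classical Hecke operators. This gives the fundamental lemma.
\end{itemize}

We need no Mellin transforms, germ expansions, Weil representation or Plancherel formula for $G$, and no Kloosterman sum is evaluated. Besides Fourier analysis on $F$, the argument uses a partition of unity and the Satake isomorphism. From \cite{Sa1} we take only the definitions of the objects in the theorem.

\subsection{Sources of the ideas}

The coordinates $(c,\tr)$ on $G$, and the view of $\cT$ as a regularized integral over the unipotent subgroup, are from \cite[\S 4.2]{Sa1}. The two averaging formulas may be regarded as an elementary remnant of the unfolding in \cite{Sa2}. Globally, the use of unfolding to derive the trace formula goes back to Zagier and Jacquet \cite{JZ}. The second formula is a form of the classical expression for the invariant pairing in the Kirillov model. The partial Fourier transform of Lemma \ref{chart} is the one familiar from changes of polarization in the Weil representation. Lemma \ref{hecke} uses Hecke's computation of the action of his operators on Fourier coefficients, whose local form is the $\GL_2$ case of \cite{Shintani}. The contribution of this note is the observation that the two averages suffice for the entire theorem.

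\subsection{Notation}

Fix a non-trivial unitary character $\psi$ of $F$ and the self-dual measure $dx$. The absolute value is the normalized one, and $d^\times x=dx/|x|$. For a finite measure $\mu$ and an $L^2$-function $m$ on $F$, put
\[
\hat\mu(y)=\int\psi(-ty)\,\mu(t),\qquad \check m(s)=\int m(x)\psi(sx)\,dx,
\]
the latter in the $L^2$-sense.

We write $\cF(X)$ and $\cS(X)$ for the Schwartz functions and Schwartz measures on the $F$-points of a smooth variety $X$. If $X=X_1\cup X_2$ is a Zariski open cover, then $\cS(X)=\cS(X_1)+\cS(X_2)$, by a partition of unity; see \cite{AG} for the Archimedean case. When $F$ is non-Archimedean, ``smooth'' means locally constant, ``Schwartz'' means smooth and compactly supported, and topologies and completions are to be ignored.

The lower left entry of $g\in G$ is $c(g)$. We put
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad t(s)=\begin{pmatrix}s&0\\0&1\end{pmatrix},
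\]
and $N=n(F)$. Push-forward of measures is denoted by a subscript $!$. For $\gamma,\gamma'\in\GL_2(F)$ with $\det(\gamma\gamma')=1$, the push-forward of $\varphi\in\cS(G)$ under $g\mapsto\gamma g\gamma'$ is written $\gamma\varphi\gamma'$. Thus $\varphi^s=t(s)\varphi\,t(s)^{-1}$.

\section{Basic objects: test measures, the transfer operator, characters}

This section recalls the definitions of \cite[\S\S 2, 4.1]{Sa1}.

\subsection{Test measures}

The space of test measures for the stable trace formula is $\cS(\frac GG)=\tr_!\,\cS(G)$.

An element $g\in G$ with $c(g)=\zeta\ne0$ can be written uniquely as
\[
g=n(x)\begin{pmatrix}0&-\zeta^{-1}\\ \zeta&0\end{pmatrix}n(x'),\qquad\text{and then}\quad \tr g=(x+x')\zeta .
\]
The twisted push-forward integrates a measure against $\psi(-x-x')$ over these double cosets. In other words,
\begin{equation}\label{twisted}
p_!\varphi=c_!\bigl(\psi(-\tr/c)\,\varphi\bigr),\qquad \varphi\in\cS(G).
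\end{equation}
It satisfies
\begin{equation}\label{equiv}
p_!\bigl(n(x)\,\varphi\,n(x')\bigr)=\psi(-x-x')\,p_!\varphi .
\end{equation}
The standard and the enlarged spaces of test measures for the Kuznetsov formula will be abbreviated to
\[
\cK=\cS(N,\psi\backslash G/N,\psi),\qquad \cK^-=\cS^-_{L(\Ad,1)}(N,\psi\backslash G/N,\psi).
\]
By definition, $\cK=p_!\,\cS(G)$. A measure belongs to $\cK^-$ if it agrees with some element of $\cK$ on each compact subset of $F$, and equals $C(\zeta^{-1})\,d^\times\zeta$ for large $|\zeta|$, with $C$ smooth near $0$. All these measures have continuous densities on $F^\times$. Sums and integrals of them are taken pointwise there.

\subsection{The transfer operator}

The operator $\cT$ is multiplicative convolution with the measure $\psi(x)\,dx$. Write a measure on $F^\times$ as $f=f^\flat(\zeta^{-1})\,d^\times\zeta$. The substitution $x=ty$ turns the convolution $\int f(x^{-1}t)\psi(x)\,dx$ into
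\[
\cT f(t)=\Bigl(\int f^\flat(y)\psi(ty)\,dy\Bigr)dt .
\]
This Fourier transform, in the sense of distributions, is the definition of $\cT f$. It makes sense whenever $f^\flat$ is bounded. By Fourier inversion, $\cT$ is injective, and a finite measure $\mu$ on $F$ has the preimage
\begin{equation}\label{inverse}
\cT^{-1}\mu=\hat\mu(\zeta^{-1})\,d^\times\zeta .
\end{equation}

\subsection{Relative characters}\label{sschars}

A tempered $L$-packet $\Pi$ is the restriction to $G$ of an irreducible tempered representation of $\GL_2(F)$. We denote the smooth vectors of that representation by $\Pi$ as well, and its contragredient by $\tilde\Pi$. For $\varphi\in\cS(G)$, the operator $\Pi(\varphi)$ lies in $\Pi\hat\otimes\tilde\Pi$. For $A$ in this space, put
\[
m_A(x)=\Tr\bigl(\Pi(n(x))A\bigr).
\]
This is a continuous function on $F$.

If $A=v\otimes\tilde v$, then $m_A$ is a tempered matrix coefficient. It is square-integrable on $F$, and $\check m_A$ is continuous on $F^\times$. The regularized Whittaker integral is $B(A)=\check m_A(1)$, and it extends to a continuous functional on $\Pi\hat\otimes\tilde\Pi$; see \cite[\S 2]{LM}, \cite[\S 6.3]{SV}, \cite[\S 4.1]{Sa1}. The bilinear map $(v,\tilde v)\mapsto m_{v\otimes\tilde v}\in L^2(F)$ is separately continuous, by the closed graph theorem. Hence $A\mapsto m_A$ is a continuous map $\Pi\hat\otimes\tilde\Pi\to L^2(F)$.

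The stable character and the relative character (Bessel distribution) of $\Pi$ are the functionals on $\cS(\frac GG)$ and on $\cK$ given by
\[
\Theta_\Pi(\tr_!\varphi)=\Tr\Pi(\varphi),\qquad J_\Pi(p_!\varphi)=B(\Pi(\varphi)).
\]
That the right-hand sides depend only on the push-forwards is the standard density of regular orbital integrals. It is presupposed by the statement of the theorem.

\subsection{The basic vector}\label{ssbasic}

Let $F$ be non-Archimedean, with ring of integers $\fo$, uniformizer $\varpi$ and residue field of order $q$. As in \cite{Sa1}, we take $\psi$ of conductor $\fo$, so that $\fo$ has volume $1$. Let $K=\SL_2(\fo)$, and let $\cH(G,K)\subset\cS(G)$ be the Hecke algebra of $K$-biinvariant measures. Its elements are invariant under $g\mapsto g^{-1}$.

For a representation $r$ of $\PGL_2(\mathbb C)$, let $h_r\in\cH(G,K)$ have Satake transform $\tr r$. The Hecke translates of the basic vector $f_{L(\Ad,1)}$ are\footnote{In \cite[\S 2.2]{Sa1} the series is summed in the Whittaker model, whose basic measure is the image of the unit of $\cH(G,K)$, and then pushed forward. The order makes no difference: that push-forward is defined through the fact that only finitely many $K$-orbits contribute at a given $\zeta$.}
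\[
h\cdot f_{L(\Ad,1)}=\sum_{n\ge0}q^{-n}\,p_!(h_{\Sym^n\Ad}\star h),\qquad h\in\cH(G,K).
\]
Write $h_m$ for $h_r$ when $r$ is irreducible of dimension $2m+1$. The decomposition of polynomials in three variables into spherical harmonics gives $h_{\Sym^n\Ad}=h_n+h_{n-2}+\cdots$. With $\zeta_F(2)=(1-q^{-2})^{-1}$, we therefore have
\begin{equation}\label{basic}
h\cdot f_{L(\Ad,1)}=\zeta_F(2)\sum_{m\ge0}q^{-m}\,p_!(h_m\star h).
\end{equation}
We will see in \S\ref{ssFL} that $p_!(h_m\star h)$ is bounded in $m$ at each point, so both series converge absolutely.

\section{Averaging over the torus}

\subsection{A kernel in two variables}

The map $c:G\to F$ is a submersion. For $\varphi\in\cS(G)$, integration over its fibers defines a function $k_\varphi$ on $F^2$ by
\[
k_\varphi(y,\zeta)\,d\zeta=c_!\bigl(\psi(-y\tr)\,\varphi\bigr).
\]
Conjugation by $t(s)$ preserves the trace and divides $c$ by $s$, so we have $k_{\varphi^s}(y,\zeta)=|s|\,k_\varphi(y,s\zeta)$. Together with \eqref{twisted}, this expresses the two push-forwards through the same kernel:
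\begin{equation}\label{both}
p_!(\varphi^s)=|s|\,k_\varphi(\zeta^{-1},s\zeta)\,d\zeta,
\qquad
\widehat{\tr_!\varphi}(y)=\int_F k_\varphi(y,c)\,dc .
\end{equation}

\begin{lemma}\label{chart}
The kernels $k_\varphi$, for $\varphi\in\cS(G)$, are exactly the functions
\[
k(y,c)=\int_{F^\times}\psi\bigl(-y(a+a^{-1})\bigr)\,\Psi(a,c,yc)\,da,
\qquad \Psi\in\cF(F^\times\times F\times F).
\]
In particular, $k_\varphi$ is continuous, and $|k_\varphi(y,c)|\ll(1+|c|)^{-2}$ uniformly in $y$.
\end{lemma}

\begin{proof}
Let $\Omega\subset G$ be the open set where the upper left entry $a$ is non-zero. The upper left entry of $n(1)g\,n(-1)$ is $a+c$, so $\Omega$ and $n(-1)\Omega\, n(1)$ cover $G$. Hence any $\varphi\in\cS(G)$ can be written as $\varphi_1+n(-1)\varphi_2\,n(1)$, with $\varphi_1,\varphi_2\in\cS(\Omega)$. Conjugation by $N$ preserves both $c$ and the trace, so $k_\varphi=k_{\varphi_1+\varphi_2}$. It therefore suffices to consider $\varphi\in\cS(\Omega)$.

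Identify $\Omega$ with $F^\times\times F\times F$ by
\[
(a,c,x)\longmapsto\begin{pmatrix}a&0\\c&a^{-1}\end{pmatrix}n(x).
\]
In these coordinates the trace is $a+a^{-1}+cx$. If $\varphi=\Phi(a,c,x)\,da\,dc\,dx$, the stated formula holds with
\[
\Psi(a,c,u)=\int\Phi(a,c,x)\psi(-ux)\,dx .
\]
This partial Fourier transform is an automorphism of $\cF(F^\times\times F\times F)$.
\end{proof}

For a function $U$ on $F^\times\times F$, integrable in the first variable, put
\[
\Kl(U)=\Bigl(\int_{F^\times}\psi\Bigl(-\frac{a+a^{-1}}{\zeta}\Bigr)U(a,\zeta)\,da\Bigr)d\zeta .
\]
If $\varphi$ and $\Psi$ are related as in the lemma, \eqref{both} becomes
\begin{equation}\label{slices}
p_!(\varphi^s)=|s|\,\Kl(\Psi_s),\qquad\text{where}\quad \Psi_s(a,\zeta)=\Psi(a,s\zeta,s).
\end{equation}
The restriction $\Psi_1$ is an arbitrary Schwartz function, so
\begin{equation}\label{Kdescr}
\cK=\{\Kl(U): U\in\cF(F^\times\times F)\}.
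\end{equation}
In particular, $\cK$ is stable under multiplication by $C_c^\infty(F)$.

\subsection{The two averaging formulas}

\begin{proposition}\label{average}
Let $\varphi\in\cS(G)$.
\begin{enumerate}
\item We have
\begin{equation}\label{geom}
\cT^{-1}(\tr_!\varphi)=\int_{F^\times}p_!(\varphi^s)\,d^\times s,
\end{equation}
and the integral converges absolutely at every $\zeta\in F^\times$.
\item For a tempered packet $\Pi$, we have
\begin{equation}\label{spec}
\Theta_\Pi(\tr_!\varphi)=\int_{F^\times}J_\Pi\bigl(p_!(\varphi^s)\bigr)\,d^\times s
\end{equation}
whenever the integral converges absolutely.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{inverse}, \eqref{both} and the substitution $c=s\zeta$,
\[
\cT^{-1}(\tr_!\varphi)=\Bigl(\int k_\varphi(\zeta^{-1},c)\,dc\Bigr)\frac{d\zeta}{|\zeta|}
=\Bigl(\int k_\varphi(\zeta^{-1},s\zeta)\,ds\Bigr)d\zeta
=\int p_!(\varphi^s)\,d^\times s .
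\]
Absolute convergence follows from the bound in Lemma \ref{chart}.

For $A\in\Pi\hat\otimes\tilde\Pi$, put $A^s=\Pi(t(s))A\,\Pi(t(s))^{-1}$. Since $t(s)^{-1}n(x)t(s)=n(x/s)$, we have $m_{A^s}(x)=m_A(x/s)$. For a pure tensor $A$, taking Fourier transforms at $1$ gives
\[
\check m_A(s)=|s|^{-1}B(A^s).
\]
If $A$ is a limit of sums of pure tensors, the left side converges in $L^2$ and the right side converges pointwise. So the identity holds almost everywhere for every $A$.

Now take $A=\Pi(\varphi)$, so that $B(A^s)=J_\Pi(p_!(\varphi^s))$. The hypothesis says that $\check m_A$ is integrable. As $m_A$ is continuous, Fourier inversion gives $\Tr A=m_A(0)=\int\check m_A(s)\,ds$, which is \eqref{spec}.
\end{proof}

\section{The comparison of the two trace formulas}

\subsection{The main theorem}

\begin{theorem}[Sakellaridis {\cite[Theorem 4.2.1]{Sa1}}]\label{main}
Let $F$ be any local field.
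\begin{enumerate}
\item\label{one} The operator $\cT$ is defined on $\cK$, and $\cT(\cK)\subset\cS(\frac GG)$.
\item\label{two} For every tempered packet $\Pi$ and every $f\in\cK$, we have $\Theta_\Pi(\cT f)=J_\Pi(f)$.
\item\label{three} The operator $\cT$ is defined on $\cK^-\supset\cK$ as the Fourier transform of an $L^2$-function, and it is an isomorphism
\[
\cT:\cK^-\xrightarrow{\ \sim\ }\cS(\tfrac GG).
\]
\item\label{four} In the non-Archimedean setting of \S\ref{ssbasic}, for every $h\in\cH(G,K)$, the measure $h\cdot f_{L(\Ad,1)}$ lies in $\cK^-$, and
\[
\cT\bigl(h\cdot f_{L(\Ad,1)}\bigr)=\zeta_F(2)\,\tr_!h .
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Statement \eqref{four} is formulated in \cite{Sa1} for $F$ unramified over $\mathbb Q_p$ or $\mathbb F_p((t))$. We use only that $\psi$ has conductor $\fo$.
\item For Archimedean $F$, give $\cS(\frac GG)$ its quotient topology and $\cK^-$ its natural Fr\'echet topology \cite{Sa3}. The values $\hat\mu(y)$ and $f^\flat(y)$, for $y\neq0$, are continuous functionals on these spaces. By \eqref{inverse}, the bijection $\cT$ has closed graph, so it is a topological isomorphism.
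\end{enumerate}
\end{remarks}

\subsection{Transfer and the character identity}

\begin{proof}[Proof of Statements \eqref{one} and \eqref{two}]
Let $f\in\cK$. By \eqref{Kdescr}, $f=\Kl(U)$ for some $U\in\cF(F^\times\times F)$. Choose $\lambda\in C_c^\infty(F^\times)$ with $\int\lambda(s)\,ds=1$, and put
\[
\Psi(a,c,u)=\lambda(u)\,U(a,c/u).
\]
This is a Schwartz function on $F^\times\times F\times F$, because $u$ stays in a compact subset of $F^\times$ on its support. Let $\varphi\in\cS(\Omega)$ correspond to it as in Lemma \ref{chart}. Then $\Psi_s=\lambda(s)U$, and \eqref{slices} gives
\[
p_!(\varphi^s)=|s|\,\lambda(s)\,f\qquad\text{for all } s\in F^\times .
\]
Formula \eqref{geom} now reads $\cT^{-1}(\tr_!\varphi)=f$. Thus $\cT f$ is defined and equals $\tr_!\varphi$. Formula \eqref{spec} reads $\Theta_\Pi(\tr_!\varphi)=J_\Pi(f)$.
\end{proof}

\begin{remark}
The proportionality of $p_!(\varphi^s)$ to $f$ holds already in the Whittaker model. Indeed, $\varphi^s$ corresponds to the function $|s|\Psi(a,sc,su)$, whose value at $u=1$ is $|s|\lambda(s)U(a,c)$, and this value is the $\psi$-Fourier coefficient of $\varphi^s$ along right $N$-cosets. So the argument rests on the $(N,\psi)$-equivariance of $B$. The density of Kloosterman integrals serves to regard $J_\Pi$ as a functional on $\cK$.
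\end{remark}

\subsection{The enlarged space}

\begin{proof}[Proof of Statement \eqref{three}]
For $f=p_!\varphi$, formula \eqref{both} gives $f^\flat(y)=|y|^{-1}k_\varphi(y,y^{-1})$, which is $O(|y|^{-1})$. If $f\in\cK^-$, then $f^\flat$ agrees with such a function outside any neighborhood of $0$, and it is smooth near $0$. Hence $f^\flat$ is bounded and square-integrable, and $\cT$ is defined and injective on $\cK^-$.

We show that $\cT(\cK^-)\subset\cS(\frac GG)$. Given $f\in\cK^-$, take $\rho\in C_c^\infty(F)$ equal to $1$ on a sufficiently large ball. Then $\rho f\in\cK$, and Statement \eqref{one} applies to it. The function $((1-\rho)f)^\flat$ lies in $C_c^\infty(F)$, so $\nu=\cT((1-\rho)f)$ is a Schwartz measure on $F$. The map $(\tr,a,c)$ identifies the open set $\{c\ne0\}\subset G$ with $F\times F\times F^\times$. Hence $\nu=\tr_!(\nu\otimes\nu')$ for any $\nu'\in\cS(F\times F^\times)$ of total mass $1$, and $\nu\in\cS(\frac GG)$.

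Conversely, let $\mu=\tr_!\varphi$ and $f=\cT^{-1}\mu$. Since $\varphi$ is Schwartz, $\hat\mu$ is smooth on $F$. By \eqref{inverse}, $f$ has the required form near infinity. With $\Psi$ as in Lemma \ref{chart}, formulas \eqref{geom} and \eqref{slices} give
\[
f=\Kl(V),\qquad V(a,\zeta)=\int_F\Psi(a,s\zeta,s)\,ds .
\]
For every $\rho\in C_c^\infty(F)$, the function $\rho(\zeta)V(a,\zeta)$ is Schwartz on $F^\times\times F$. In the non-Archimedean case, this holds because $(a,s)$ stays in a compact set on the support of the integrand. In the Archimedean case, derivatives in $\zeta$ only introduce polynomials in $s$ and $\bar s$, and these are absorbed by the rapid decay of $\Psi$ and its derivatives in the third variable. By \eqref{Kdescr}, $\rho f\in\cK$. Therefore $f\in\cK^-$.

Finally, Statement \eqref{one} gives $\cK\subset\cT^{-1}\cS(\frac GG)=\cK^-$.
\end{proof}

\subsection{The fundamental lemma}\label{ssFL}

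We return to the setting of \S\ref{ssbasic}, and compute the integrand of \eqref{geom} for a spherical measure.

\begin{lemma}\label{hecke}
Let $h\in\cH(G,K)$, and let $s\in F^\times$ have valuation $l$. Then $p_!(h^s)=0$ if $l<0$, and
\[
p_!(h^s)=q^{-l}\sum_{m=0}^{l}p_!(h_m\star h)\qquad\text{if } l\ge0 .
\]
\end{lemma}

\begin{proof}
The measure $h^s$ is left invariant under $n(s\fo)$. If $l<0$, then $\psi$ is non-trivial on $s\fo$, and \eqref{equiv} forces $p_!(h^s)=0$. For a unit $u$ we have $h^u=h$, because $t(u)$ normalizes $K$ and commutes with the diagonal representatives of the double cosets. So we may assume that $s=\varpi^l$ with $l\ge0$.

The set $M$ of integral matrices of determinant $\varpi^l$ is the disjoint union of the cosets $\gamma K$, where
\[
\gamma=\begin{pmatrix}\varpi^i&b\\0&\varpi^j\end{pmatrix}=n(b\varpi^{-j})\,\diag(\varpi^i,\varpi^j),
\qquad i,j\ge0,\quad i+j=l,\quad b\in\fo/\varpi^i\fo .
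\]
Let $\tau$ be the $K$-biinvariant measure on $M$ that gives each coset mass $1$, and let $\tau^\vee$ be its image under inversion. Taking adjugates shows that $\tau^\vee$ is the translate of $\tau$ by the scalar matrix $\varpi^{-l}$. Convolving on $\GL_2(F)$, we obtain an element
\[
H=\tau\star h\star\tau^\vee=\sum_{\gamma,\gamma'}\gamma\,h\,\gamma'^{-1}\ \in\ \cH(G,K).
\]
We compute $p_!H$ in two ways.

First, by \eqref{equiv}, the term $p_!(\gamma h\gamma'^{-1})$ depends on $b$ through the factor $\psi(-b\varpi^{-j})$. It also depends only on the class of $b$ modulo $\varpi^i$, so the sum over $b$ is $q^i$ times the average over $b\in\fo$. That average vanishes unless $j=0$. The same applies to $\gamma'$. The remaining $q^{2l}$ terms are all equal, and
\begin{equation}\label{first}
p_!H=q^{2l}\,p_!(h^s).
\end{equation}

Second, for $\alpha\in\mathbb C^\times$, consider the unramified principal series of $\PGL_2(F)$ whose $K$-fixed line is spanned by the function $v$ with
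\[
v\begin{pmatrix}\varpi^i&*\\0&\varpi^j\end{pmatrix}=(q^{-1/2}\alpha)^{i-j}.
\]
Put $\chi_r=\alpha^r+\alpha^{r-2}+\dots+\alpha^{-r}$. Elements of $\cH(G,K)$ act on $v$ by their Satake transforms at the parameter $\alpha^2$; in particular, $h_m$ acts by $\chi_{2m}$. The center acts trivially, so $\tau$ and $\tau^\vee$ both act on $v$ by
\[
\sum_\gamma v(\gamma)=\sum_{i+j=l}q^i(q^{-1/2}\alpha)^{i-j}=q^{l/2}\chi_l .
\]
By the Clebsch--Gordan rule, $\chi_l^2=\chi_0+\chi_2+\dots+\chi_{2l}$. Since the Satake transform is injective, it follows that
\[
H=q^l\sum_{m=0}^l h_m\star h .
\]
Apply $p_!$ and compare with \eqref{first}.
\end{proof}

\begin{proof}[Proof of Statement \eqref{four}]
By Lemma \ref{hecke} and \eqref{both}, the partial sum $\sum_{m\le l}p_!(h_m\star h)$ equals $k_h(\zeta^{-1},\varpi^l\zeta)\,d\zeta$. This is bounded in $l$, which justifies the rearrangements in \S\ref{ssbasic} and below.

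Each set $\varpi^l\fo^\times$ has volume $1-q^{-1}$ for $d^\times s$. Hence \eqref{geom} and Lemma \ref{hecke} give
\[
\cT^{-1}(\tr_!h)=(1-q^{-1})\sum_{l\ge0}q^{-l}\sum_{m=0}^{l}p_!(h_m\star h)=\sum_{m\ge0}q^{-m}\,p_!(h_m\star h).
\]
By \eqref{basic}, the right-hand side is $\zeta_F(2)^{-1}\,h\cdot f_{L(\Ad,1)}$. By Statement \eqref{three}, it lies in $\cK^-$.
\end{proof}

\begin{thebibliography}{Rud90}

\bibitem[AG08]{AG} A.~Aizenbud and D.~Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008), no.~5, Art. ID rnm155.

\bibitem[Alt15]{Altug} S.~A.~Altu\u{g}, \emph{Beyond endoscopy via the trace formula: 1. Poisson summation and isolation of special representations}, Compos. Math. \textbf{151} (2015), 1791--1820.

\bibitem[GW19]{GW} W.~T.~Gan and X.~Wan, \emph{Relative character identities and theta correspondence}, arXiv:1905.13502.

\bibitem[JZ87]{JZ} H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula. II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

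\bibitem[LM15]{LM} E.~Lapid and Z.~Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory \textbf{146} (2015), 448--505.

\bibitem[Li25]{Li} Z.~Li, \emph{Fundamental lemma for rank one spherical varieties of classical types}, arXiv:2511.05377.

\bibitem[Rud90]{Rudnick} Z.~Rudnick, \emph{Poincar\'e series}, Ph.D. thesis, Yale University, 1990.

\bibitem[Sa1]{Sa1} Y.~Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, I: Character theory}, arXiv:1804.02383.

\bibitem[Sa2]{Sa2} Y.~Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, II: Rankin--Selberg theory}, arXiv:1805.04640.

\bibitem[Sa3]{Sa3} Y.~Sakellaridis, \emph{Functorial transfer between relative trace formulas in rank 1}, Duke Math. J. \textbf{170} (2021), no.~2; arXiv:1808.09358.

\bibitem[SV17]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

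\bibitem[Shi76]{Shintani} T.~Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $\mathfrak P$-adic fields}, Proc. Japan Acad. \textbf{52} (1976), 180--182.

\bibitem[SY13]{SY} K.~Soundararajan and M.~P.~Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\end{thebibliography}

\end{document}
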